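\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title[Optimal loss in the spectral gap]{The Optimal Loss in the Spectral Gap under Integral Ricci Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C40, 35P15}

\begin{document}

\begin{abstract}
We show that the spectral gap of a compact manifold falls below the Kr\"oger--Bakry--Qian bound by at most a constant times the $L^{n/2,1}$ norm of the Ricci curvature deficit. No smallness is assumed, the estimate holds for the $q$-Laplacian for every $1<q<\infty$, and the second Lorentz index cannot be increased. For the Laplacian and a deficit in $L^p$, $p>n/2$, we determine the best constant in the first-order loss.
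\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected Riemannian manifold of dimension $n\ge2$ whose boundary is empty, or convex and $C^2$. We write $\mu$ for its volume measure normalized to have mass one, and $\lambda_1(M)$ for the first nonzero (Neumann) eigenvalue of the Laplacian.

If $\Ric\ge(n-1)K$ and $\diam(M)\le D$, then $\lambda_1(M)\ge\lambda_1(n,K,D)$ by the work of Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}; see also \cite{AC}. Here $\lambda_1(n,K,D)$ is the first nonzero eigenvalue of
\begin{equation}\label{model}
(\bar hw')'+\lambda\bar hw=0\quad\text{on }[-\tfrac D2,\tfrac D2],\qquad w'(\pm\tfrac D2)=0,
\end{equation}
where $\bar h$ is the probability density proportional to $\bar f^{\,n-1}$, and $\bar f(t)$ is $\cos(\sqrt Kt)$, $1$ or $\cosh(\sqrt{-K}t)$ according to the sign of $K$. The estimates of Lichnerowicz and Zhong--Yang are special cases.

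To measure the failure of the curvature bound, let $\rho_K$ be the smallest nonnegative function with $\Ric\ge(n-1)K-\rho_K$, and put $\kappa(p,K)=\|\rho_K\|_{L^p(\mu)}$. Gallot \cite{Ga} bounded $\lambda_1(M)$ from below when this norm is small and $p>\frac n2$. Aubry \cite{Au} extended the Lichnerowicz estimate with an error linear in $\kappa(p,K)$. The Zhong--Yang estimate was extended in \cite{RSWZ}, and in \cite{RW} under a Kato condition. The general case is due to Ramos Oliv\'e, Seto and Tuerkoen.

\begin{thmx}[\cite{RST}]\label{thmA}
Fix $n,K,D$ and $p>\frac n2$. For each $\alpha\in(0,1)$ there is $\eps_0>0$ such that $\diam(M)\le D$ and $\kappa(p,K)<\eps_0$ imply $\lambda_1(M)\ge\alpha\lambda_1(n,K,D)$.
\end{thmx}

Guo \cite{Gu} has since given a version for nearly Einstein manifolds. Seto \cite{Se} proved the analogue for the $q$-Laplacian when $q\ge2$, $K=0$ and $M$ is closed; for comparison with the sphere, see \cite{SW}. The theorems of \cite{RST,Gu,Se} state no rate at which $\alpha\to1$, and they require $p>\frac n2$. In this paper we find the rate, its best constant, and the endpoint integrability condition.

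For $1<q<\infty$, the first nonzero eigenvalue of the $q$-Laplacian is
\[
\lambda_{1,q}(M)=\inf_{u\text{ Lipschitz, nonconstant}}\frac{\int|\nabla u|^q\,d\mu}{\min_{s\in\mathbb R}\int|u-s|^q\,d\mu}.
\]
The same formula defines $\lambda_{1,q}(h)$ for an interval with measure $h\,dt$. As in \cite{CM}, let $\lambda_{1,q}(n,K,D)$ be the infimum of $\lambda_{1,q}(f^{n-1})$ over positive $C^2$ functions with $f''+Kf\le0$ on open intervals of length at most $D$. This is the sharp lower bound under $\Ric\ge(n-1)K$ \cite{BQ,Va,NV,CM}. For $q=2$ it equals $\lambda_1(n,K,D)$, read as $nK$ if $KD^2\ge\pi^2$. For $K=0$ it equals $(q-1)(\pi_q/D)^q$, where $\pi_q=2\pi/(q\sin\frac\pi q)$.

We use the norm of the Lorentz space $L^{n/2,1}(\mu)$,
\[
\kappa_*(K)=\int_0^\infty\mu(\rho_K>s)^{2/n}\,ds .
\]
Integrating the bound $\mu(\rho_K>s)\le\min\{1,(\kappa(p,K)/s)^p\}$ gives
\begin{equation}\label{embed}
\kappa_*(K)\le\frac{2p}{2p-n}\,\kappa(p,K)\qquad\text{for all }p>\tfrac n2 .
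\end{equation}
Our first result is the following.

\begin{theorem}\label{thm1}
Let $n\ge2$, $1<q<\infty$, $K\in\mathbb R$ and $D>0$. There is $C=C(n,q,KD^2)$ such that every $M$ with $\diam(M)\le D$ satisfies
\[
\lambda_{1,q}(M)\ge\bigl(1-CD^2\kappa_*(K)\bigr)\,\lambda_{1,q}(n,K,D).
\]
\end{theorem}

By \eqref{embed}, this contains Theorem \ref{thmA} and the main theorem of \cite{Se}, with $\eps_0$ proportional to $1-\alpha$. When $n=2$, $\kappa_*$ is the $L^1$ norm. Thus there is a universal $C$ such that a surface with Gauss curvature $\mathcal K$ satisfies
\[
\lambda_1(M)\ge\frac{\pi^2}{D^2}-C\int_M\max\{-\mathcal K,0\}\,d\mu .
\]

To state the best constant, assume $KD^2<\pi^2$. Let $w$ be the increasing first eigenfunction of \eqref{model} with $\int w^2\bar h=1$. For $p'=p/(p-1)$, define
\begin{equation}\label{defG}
G(t)=\bar f(t)^{3-n}\int_t^{D/2}ww'\bar f^{\,n-3}\,ds,\qquad
A=\Bigl(\int_{-D/2}^{D/2}G^{p'}\bar h\,dt\Bigr)^{1/p'} .
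\end{equation}
The number $A$ depends only on $n$, $p$ and $KD^2$.

\begin{theorem}\label{thm2}
Let $n\ge2$, $\frac n2<p<\infty$, $KD^2<\pi^2$ and $\theta=\min\{\frac18,p-1\}$. There is $C=C(n,p,KD^2)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\diam(M)\le D$ and $\partial M$ is smooth or empty, then, with $\kappa=\kappa(p,K)$,
\[
\lambda_1(M)\ge\lambda_1(n,K,D)-A\kappa-CD^{2\theta}\kappa^{1+\theta}.
\]
\item[(b)] For every sufficiently small $\kappa>0$ there is a smooth metric on $S^n$ with diameter $D$, with $\kappa(p,K)\le\kappa$, and with
\[
\lambda_1\le\lambda_1(n,K,D)-A\kappa+CD^2\kappa^2 .
\]
\end{enumerate}
\end{theorem}

For $K=0$ we have $G(t)=\cos^2(\pi t/D)$. The optimal integral form of the Zhong--Yang estimate, to first order, is therefore
\[
\lambda_1(M)\ge\frac{\pi^2}{D^2}-\left(\frac{\Gamma(p'+\frac12)}{\sqrt\pi\,\Gamma(p'+1)}\right)^{1/p'}\kappa-CD^{2\theta}\kappa^{1+\theta}.
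\]
The linear coefficient does not depend on the dimension.

For $n\ge3$, smallness of the deficit in $L^{n/2}$ is known to be insufficient for such estimates; see the examples in \cite{Ga,Au}. We show that the failure begins immediately beyond $L^{n/2,1}$.

\begin{theorem}\label{thm3}
Let $n\ge2$, $K\le0$ and $1<r<\infty$. There are smooth metrics of diameter $1$ on $S^n$ along which $\|\rho_K\|_{L^{n/2,r}(\mu)}\to0$ and $\lambda_1\to0$.
\end{theorem}

\begin{remark}
We do not claim that $\theta$ is optimal, and we do not determine the best constant when $q\ne2$ or $KD^2\ge\pi^2$. For $q=2$, $p>\frac n2$ and $M$ closed, a linear rate with an unspecified constant should also follow from the time change of Carron, Mondello and Tewodrose \cite{CMT}. That construction needs a Kato bound, which $\kappa_*$ does not provide on surfaces.
\end{remark}

Instead of a gradient comparison, the proofs use Klartag's needle decomposition \cite{Kl}. It was applied to the $q$-spectral gap by Cavalletti and Mondino \cite{CM}, and to volume, diameter and Cheng-type estimates under integral curvature bounds by Caputo, Nobili and Rossi \cite{CNR}. We combine it with two one-dimensional comparisons. The first replaces the density of a needle by a nearby density with no curvature deficit. The second is an identity for the energy in which the deficit appears with the weight $G$. Its remainder terms force an almost extremal eigenfunction to have nearly the same amplitude on most needles. A step of this kind also occurs in the quantitative Obata theorem of \cite{CMS}.

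\subsection{Overview of the Paper}
Section \ref{sec:prelim} collects facts about the model and the needle decomposition. Sections \ref{sec:density} and \ref{sec:energy} contain the two comparisons. The lower bounds are proved in Section \ref{sec:proofs}, and the examples are constructed in Section \ref{sec:sharp}. Appendix \ref{app} derives the Sobolev inequality we need from Section \ref{sec:density}.

\section{Notation and Preliminaries}\label{sec:prelim}

By scaling we take $D=1$ from now on. We abbreviate $\rho=\rho_K$, $\kappa_*=\kappa_*(K)$ and $n'=n/(n-1)$, and $\|\cdot\|_s$ is the norm of $L^s(\mu)$. The letters $c,C$ denote positive constants depending only on $n$ and $K$, and on $p$ or $q$ when these are present.

\subsection{Properties of the one-dimensional model}
Assume $K<\pi^2$, and put $\Lambda=\lambda_1(n,K,1)$ and $W=w'$. By Sturm--Liouville theory, $w$ is odd and $W>0$ on $(-\frac12,\frac12)$. The zeros of $W$ at $\pm\frac12$ are simple, since $W'=-\Lambda w\neq0$ there. The function $G$ is smooth, even and positive on $(-\frac12,\frac12)$. Set
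\[
\bar H=\frac{\bar h'}{\bar h},\qquad z=\frac{W'}{W},\qquad \zeta=z+\bar H=-\frac{\Lambda w}{W},\qquad \sigma=\frac{\Lambda G}{W^2}.
\]
Differentiating, and using $G'=-wW-\frac{n-3}{n-1}\bar HG$, we find
\begin{equation}\label{odes}
\zeta'=-\Lambda-z\zeta,\qquad \sigma'+2z\sigma+\frac{n-3}{n-1}\bar H\sigma=\zeta .
\end{equation}

\begin{lemma}\label{lem:sigma}
The function $\sigma$ extends continuously to $[-\frac12,\frac12]$, and $0<\sigma<n'$ there.
\end{lemma}

\begin{proof}
At $\pm\frac12$ we have $G=G'=0$, $G''=\Lambda w^2$ and $(W^2)''=2\Lambda^2w^2$, so $\sigma\to\frac12$. By evenness it remains to prove $\sigma<n'$ on $[0,\frac12)$. Let
\[
B=\Lambda w\bar f+n\bar f'W,\qquad E=\bar f^{\,n-3}(n'W^2-\Lambda G).
\]
From $\bar f''=-K\bar f$ and $W'=-\Lambda w-(n-1)W\bar f'/\bar f$ we obtain
\[
(\bar f^{\,n-1}B)'=(\Lambda-nK)\bar f^{\,n}W,\qquad E'=-\frac{n+1}{n-1}\bar f^{\,n-4}WB .
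\]
Since $B(0)=0$ and $B(\frac12)>0$, the first identity gives $\Lambda>nK$, and then $B>0$ on $(0,\frac12]$. Hence $E$ is strictly decreasing on $[0,\frac12]$. As $E(\frac12)=0$, the claim follows.
\end{proof}

\subsection{The needle decomposition}

\begin{definition}
A \emph{needle} is an interval $I=(a,b)$ of length $L\le1$, with a bounded continuous function $\rho\ge0$ and a probability measure $\mu_I=h\,dt$, such that $h=f^{n-1}$ is smooth and positive and
\begin{equation}\label{needle}
f''+Kf\le\frac{\rho}{n-1}f .
\end{equation}
We put $d(t)=\min\{t-a,b-t\}$ and $\kappa_I=\int_0^\infty\mu_I(\rho>s)^{2/n}ds$.
\end{definition}

Since $f$ is integrable, \eqref{needle} shows that it is the sum of a concave function and a function in $C^1[a,b]$. Being positive, it extends continuously to $[a,b]$.

\begin{proposition}[Klartag]\label{prop:loc}
Let $\Phi\in L^1(\mu)$ have mean zero. There are a $1$-Lipschitz function $\phi:M\to[-\frac12,\frac12]$, a measurable set $\mathcal T$ outside which $\Phi=0$ a.e., a partition of $\mathcal T$ into open minimizing geodesic segments $I$, and a disintegration $\mu|_{\mathcal T}=\int\mu_I\,d\nu(I)$ into probability measures on these segments, such that for $\nu$-a.e.\ $I$:
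\begin{enumerate}
\item[(i)] $t=\phi$ is an arclength parameter on $I$, with unit tangent $\nabla\phi$;
\item[(ii)] $\int\Phi\,d\mu_I=0$;
\item[(iii)] in the parameter $t$, the segment $I$ with $\rho|_I$ and $\mu_I$ is a needle.
\end{enumerate}
\end{proposition}

\begin{proof}
The interior of $M$ is geodesically convex; see \cite[Lemma A.2]{RST}. So \cite[Theorems 1.4 and 1.5]{Kl} apply to it. They give the statement, except that \eqref{needle} is obtained with $\sup\rho$ in place of $\rho$. The segments are the interiors of the transport rays of $\phi$, that is, of the maximal segments on which $\phi$ grows at unit speed. Theorem 1.4 there provides the disintegration and the differential inequality for an arbitrary $1$-Lipschitz function on a geodesically convex manifold.

To obtain \eqref{needle} itself, take a countable base of the interior consisting of strongly convex balls $U$. The open transport rays of $\phi|_U$ are the nonempty sets $I\cap U$. Apply \cite[Theorem 1.4]{Kl} to $\phi|_U$. By uniqueness of disintegration, for a.e.\ $I$ meeting $U$ the resulting measure on $I\cap U$ is a multiple of $\mu_I|_U$. Hence \eqref{needle} holds on $I\cap U$ with $\sup_U\rho$ in place of $\rho$. Since $\rho$ is continuous, shrinking $U$ proves (iii).
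\end{proof}

The total mass of $\nu$ is at most one, so $\int\mu_I(E)^{2/n}d\nu\le\mu(E)^{2/n}$ by H\"older's inequality. This, and \eqref{embed} on each needle, give
\begin{equation}\label{avg}
\int\kappa_I\,d\nu\le\kappa_*,\qquad \int\kappa_I^p\,d\nu\le C\kappa(p,K)^p\quad(p>\tfrac n2).
\end{equation}

\section{Density Comparison}\label{sec:density}

In this section $K$ is arbitrary. We remove the deficit of a needle by adding a Green potential to $f$. The potential is estimated by a one-dimensional form of the $3G$ inequality of potential theory.

\begin{theorem}\label{thm:density}
There is $\eps_1=\eps_1(n,K)>0$ such that on every needle with $\kappa_I\le\eps_1$ there are a number $0\le\beta\le\min\{\frac12,C\kappa_I\}$ and a $C^2$ function $\tilde f$ with
\[
(1-\beta)\tilde f\le f\le\tilde f,\qquad \tilde f''+\min\{K,(1-\beta)K\}\tilde f\le0 .
\]
\end{theorem}

\begin{proof}
Let $k=\sqrt{\max\{-K,0\}}$ and $c_0=k/\sinh k$, with $c_0=1$ if $k=0$.

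\textbf{Step 1.} \emph{Correction on a subinterval.} Let $J=[a_1,b_1]\subset[a,b]$, and let $d_J$ be the distance to its endpoints. For interior points $s,t$ of $J$ put
\[
\omega(t,s)=\frac{t-a_1}{s-a_1}\quad(t\le s),\qquad \omega(t,s)=\frac{b_1-t}{b_1-s}\quad(t\ge s).
\]
If $F\ge0$ is continuous on $J$ and $F''\le k^2F$ in its interior, then
\begin{equation}\label{concave}
F(t)\ge c_0\,\omega(t,s)F(s),\qquad\text{and hence}\qquad F(t)\ge c_0\frac{d_J(t)}{|J|}\max_JF .
\end{equation}
For $k=0$ this is concavity. For $k>0$ and $t\le s$, the maximum principle gives $F(t)\ge F(s)\sinh(k(t-a_1))/\sinh(k(s-a_1))$, and $kx\le\sinh(kx)\le x\sinh k$ on $[0,1]$. The case $t\ge s$ is symmetric.

The Dirichlet Green function of $-d^2/dt^2$ on $J$ satisfies $\mathcal G(t,s)=\omega(t,s)\mathcal G(s,s)\le\omega(t,s)d_J(s)$. Define
\[
\tilde f(t)=f(t)+\frac1{n-1}\int_J\mathcal G(t,s)\rho(s)f(s)\,ds,\qquad \beta_J=\frac1{c_0(n-1)}\int_Jd_J\,\rho\,ds .
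\]
Then $\tilde f\ge f$, and \eqref{needle} gives $\tilde f''\le-Kf\le k^2\tilde f$. Applying \eqref{concave} to $\tilde f$, we get $\mathcal G(t,s)f(s)\le c_0^{-1}d_J(s)\tilde f(t)$. Thus
\begin{equation}\label{corrected}
(1-\beta_J)\tilde f\le f\le\tilde f,\qquad\tilde f''\le-Kf .
\end{equation}

\textbf{Step 2.} \emph{A conditional bound for $\beta_J$.} Let $t_*\in[a,b]$ be a maximum point of $f$. Since $\int h=1$ and $L\le1$, we have $f(t_*)\ge1$. Suppose that $t_*\in J$ and $\beta_J\le\frac12$. Then \eqref{concave} and \eqref{corrected} give $f\ge c_0d_J/2$ on $J$.

For a Borel set $E\subset J$ and $r>0$, splitting at $d_J=r$ gives $\int_Ed_J\le r^2+r^{2-n}\int_Ed_J^{n-1}$. The choice $r^n=\int_Ed_J^{n-1}$ yields
\[
\int_Ed_J\,ds\le2\Bigl(\int_Ed_J^{n-1}ds\Bigr)^{2/n}\le C\mu_I(E)^{2/n}.
\]
Integrating over the superlevel sets of $\rho$, we obtain $\beta_J\le C_1\kappa_I$ with $C_1=C_1(n,K)$.

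\textbf{Step 3.} \emph{Continuity.} Let $\eps_1=1/(4C_1)$ and $J_\tau=t_*+\tau([a,b]-t_*)$ for $0<\tau\le1$. The number $\beta_{J_\tau}$ is continuous in $\tau$ and tends to $0$ as $\tau\to0$. By Step 2 it never lies in $(\frac14,\frac12]$. Therefore $\beta:=\beta_{[a,b]}\le\frac14$, and Step 2 gives $\beta\le C_1\kappa_I$. The theorem now follows from \eqref{corrected}.
\end{proof}

We call a needle \emph{good} if $\kappa_I\le\eps_1$, and \emph{bad} otherwise.

\begin{corollary}\label{cor:gap}
Every needle satisfies $\lambda_{1,q}(h)\ge(1-C\kappa_I)\lambda_{1,q}(n,K,1)$.
\end{corollary}

\begin{proof}
For bad needles this is trivial once $C\ge1/\eps_1$. On a good needle, comparing Rayleigh quotients as in \cite{HS} gives $\lambda_{1,q}(h)\ge(1-\beta)^{n-1}\lambda_{1,q}(\tilde f^{n-1})$. If $K\le0$, then $\tilde f$ is admissible in the definition of $\lambda_{1,q}(n,K,1)$. If $K>0$, then $t\mapsto\tilde f(t/\sqrt{1-\beta})$ is admissible, and this rescaling costs a factor $(1-\beta)^{q/2}$.
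\end{proof}

\begin{corollary}\label{cor:good}
Let $I$ be a good needle with midpoint $t_0$. Put $E_t=(a,t)$ for $t\le t_0$ and $E_t=(t,b)$ for $t>t_0$. Then
\begin{equation}\label{hbounds}
c\,d(t)^{n-1}\le h(t)\le C/L,\qquad \mu_I(E_t)\le C\,d(t)h(t),
\end{equation}
and every Lipschitz function $F$ satisfies
\begin{equation}\label{sob1}
\|F-F(t_0)\|_{L^{n'}(\mu_I)}\le C\int|F'|\,d\mu_I .
\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{concave} to $\tilde f$ and use $\tilde f/2\le f\le\tilde f$. The second inequality there gives $h\ge c(d/L)^{n-1}\max h$. Together with $\int h=1$ and $\max h\geq1$, this proves the bounds for $h$. For $s\in E_t$ we have $\omega(t,s)\ge\frac12$, so $h(s)\le Ch(t)$. This completes \eqref{hbounds}.

It follows that $\mu_I(E_t)^{1/n'}\le Ch(t)$. Minkowski's inequality, applied to $|F(s)-F(t_0)|\le\int|F'(t)|\mathbf 1_{E_t}(s)\,dt$, now gives \eqref{sob1}.
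\end{proof}

\section{Energy Comparison}\label{sec:energy}

Here $K<\pi^2$. We compare a function on a needle with a variable multiple $\xi w$ of the model eigenfunction. When $K=0$ we have $\sigma\equiv\frac12$, and the computation is a form of the substitution used by Payne and Weinberger \cite{PW}.

\begin{theorem}\label{thm:energy}
Let $I\subset(-\frac12,\frac12)$ be a good needle, and let $u$ be Lipschitz on $I$ with $\int u\,d\mu_I=0$. Define
\begin{equation}\label{defxi}
v(t)=-\frac1{h(t)}\int_a^tuh\,ds,\qquad \xi=\frac{\Lambda v}{W}.
\end{equation}
Then $|v(t)|\le C\,d(t)\sup|u|$, and
\[
\int(u'^2-\Lambda u^2)\,d\mu_I\ge\int\Bigl((u'-\xi W)^2+c\,(u-\xi w)^2-\rho\,G\xi^2\Bigr)d\mu_I .
\]
\end{theorem}

\begin{proof}
Since $u$ has mean zero, $|hv|(t)=|\int_{E_t}u\,d\mu_I|$. The bound for $v$ thus follows from \eqref{hbounds}. Put
\[
H=\frac{h'}h,\qquad \delta=H-\bar H,\qquad X=v'-zv,\qquad Y=\delta v .
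\]
Then $-u=v'+Hv=X+Y+\zeta v$, so that $X+Y=\xi w-u$. Since $\bar H'+\frac{\bar H^2}{n-1}+(n-1)K=0$, inequality \eqref{needle} reads
\[
R:=\delta'+\frac{\delta^2+2\bar H\delta}{n-1}\le\rho .
\]
Using $v'=X+zv$, $Hv=Y+\bar Hv$ and the first equation of \eqref{odes}, we compute
\begin{align*}
h^{-1}(hv^2\zeta)'&=\zeta v(2X+Y)+(\zeta^2-\Lambda)v^2,\\
h^{-1}(hv^2\sigma\delta)'&=\sigma Rv^2+2\sigma XY+\frac{n-2}{n-1}\sigma Y^2+\Bigl(\sigma'+2z\sigma+\frac{n-3}{n-1}\bar H\sigma\Bigr)vY .
\end{align*}
By \eqref{odes} the last bracket equals $\zeta$. Subtracting both identities from $u^2=(X+Y+\zeta v)^2$ gives
\begin{equation}\label{identity}
\begin{split}
u^2-\Lambda v^2+\sigma Rv^2-h^{-1}\bigl(hv^2(\zeta+\sigma\delta)\bigr)'
&=(X+Y)^2-2\sigma XY-\frac{n-2}{n-1}\sigma Y^2\\
&=\Bigl(1-\frac\sigma{n'}\Bigr)(X+Y)^2+\frac\sigma{n'}\Bigl(X-\frac Y{n-1}\Bigr)^2 .
\end{split}
\end{equation}
By Lemma \ref{lem:sigma}, the right side is at least $c(u-\xi w)^2$.

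We next dispose of the boundary terms. The density $h$ is bounded, $v=O(d)$, and $\zeta=O(1/d)$ because $I\subset(-\frac12,\frac12)$. Hence $hv^2(\zeta+\sigma\delta)=O(d+d^2|h'|)$. By the mean value theorem there are sequences $a_j\to a$ and $b_j\to b$ along which $d\,|h'|$ is bounded. Integrate \eqref{identity} against $h$ over $[a_j,b_j]$, use $R\le\rho$, and let $j\to\infty$. This gives
\begin{equation}\label{dual}
\int(u^2-\Lambda v^2)\,d\mu_I\ge\int\bigl(c(u-\xi w)^2-\sigma\rho v^2\bigr)d\mu_I .
\end{equation}
Finally, $hv$ vanishes at $a$ and $b$, so $\int u'v\,d\mu_I=\int u^2\,d\mu_I$. Therefore
\[
\int(u'^2-\Lambda u^2)\,d\mu_I=\int(u'-\Lambda v)^2d\mu_I+\Lambda\int(u^2-\Lambda v^2)\,d\mu_I .
\]
Insert \eqref{dual}, and note that $\Lambda v=\xi W$ and $\Lambda\sigma v^2=G\xi^2$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}(a)}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
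Write $\Lambda_q=\lambda_{1,q}(n,K,1)$. We may assume that $\lambda_{1,q}(M)\le\Lambda_q$. After enlarging $C$, we may also assume that $\kappa_*\le\eps_2$, the constant of Proposition \ref{prop:sob}.

Let $u$ be a first eigenfunction with $\|u\|_q=1$. It belongs to $C^1(M)$ by standard regularity theory \cite{Li}, and $\int|u|^{q-2}u\,d\mu=0$. By Corollary \ref{cor:sup}, $\|u\|_\infty\le C$. Apply Proposition \ref{prop:loc} to $\Phi=|u|^{q-2}u$. On almost every needle, (ii) says that the convex function $s\mapsto\int|u-s|^qd\mu_I$ is minimal at $0$. Corollary \ref{cor:gap} and \eqref{avg} now give
\[
\lambda_{1,q}(M)\ge\iint|u'|^q\,d\mu_I\,d\nu\ge\Lambda_q\int(1-C\kappa_I)\int|u|^q\,d\mu_I\,d\nu\ge\Lambda_q\bigl(1-C\|u\|_\infty^q\kappa_*\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
We may assume that $\lambda_1:=\lambda_1(M)\le\Lambda$ and that $\kappa>0$ is small. By \eqref{embed}, the results of Appendix \ref{app} apply. Let $u$ be a first eigenfunction with $\|u\|_2=1$. It is smooth on $M$, and Corollaries \ref{cor:sup} and \ref{cor:hess} give
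\begin{equation}\label{apriori}
\|u\|_\infty+\|\Hess u\|_2\le C .
\end{equation}

\textbf{Step 1.} \emph{Integration over the needles.} Apply Proposition \ref{prop:loc} to $\Phi=u$. We regard functions of $t$, such as $w,W,G$, as functions on $M$ by composing them with $\phi$. Define $v$ and $\xi$ by \eqref{defxi} on good needles, and set them equal to zero elsewhere. They are measurable: $\mu_I(\phi<t)$ and $\int_{\{\phi<t\}}u\,d\mu_I$ are measurable in $I$ and continuous in $t$, and $h$ is the $t$-derivative of the former. By Theorem \ref{thm:energy} and \eqref{apriori},
\begin{equation}\label{Gbound}
0\le G\xi^2=\Lambda\sigma v^2\le C .
\end{equation}
Define $e\ge0$ by
\[
e^2=(u-\xi w)^2+|\nabla u-\xi W\nabla\phi|^2 .
\]
On a needle, $|\nabla u-\xi W\nabla\phi|^2=|\nabla u|^2-u'^2+(u'-\xi W)^2$. Outside $\mathcal T$, both $u$ and $\nabla u$ vanish a.e. On a bad needle, where $\xi=0$, the inequality of Theorem \ref{thm:energy} holds up to an error $C\|u\|_\infty^2$. By \eqref{avg}, the bad needles have $\nu$-measure at most $C\kappa^p$. Integration in $\nu$ thus gives
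\begin{equation}\label{master}
\lambda_1-\Lambda\ge c\|e\|_2^2-\int\rho\,G\xi^2\,d\mu-C\kappa^p .
\end{equation}
Since $p>1$ and $\lambda_1\le\Lambda$, we deduce from \eqref{Gbound} that
\begin{equation}\label{small}
|\lambda_1-\Lambda|\le C\kappa,\qquad\|e\|_2\le C\kappa^{1/2},\qquad\|\xi\|_2\le C .
\end{equation}
The last bound follows from the second, because $w^2+W^2\ge c$ and $|\nabla\phi|=1$ wherever $\xi\ne0$.

\textbf{Step 2.} \emph{The amplitude is almost constant.} We claim that
\begin{equation}\label{amplitude}
\Bigl\|\xi^2-\int\xi^2d\mu\Bigr\|_1\le C\kappa^{1/8}.
\end{equation}
Let $\eta=\kappa^{1/4}$ and $S=w^2+\eta^2W^2$. As a function of $t$, it satisfies $S\ge c(t^2+\eta^2)$ and $|S'|\le C\sqrt S$. On a good needle, for $|t|\le\frac14$, we have $|\xi|\le C|v|\le CL$ and $h\le C/L$, so $\xi^2h\le C$. For $|t|\ge\frac14$ we have $S\ge c$. Hence
\begin{equation}\label{xiS}
\|\xi/S\|_2^2\le C\int_{\mathbb R}\frac{dt}{(t^2+\eta^2)^2}+C\|\xi\|_2^2\le C\eta^{-3}.
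\end{equation}

We approximate $\xi^2$ by the Lipschitz function
\[
F=\frac{u^2+\eta^2|\nabla u|^2}{S}.
\]
The vectors $(u,\eta\nabla u)$ and $\xi(w,\eta W\nabla\phi)$ have lengths $\sqrt{FS}$ and $|\xi|\sqrt S$, and they differ by at most $e$. Thus
\begin{equation}\label{Fxi}
|F-\xi^2|\le\frac{2|\xi|e}{\sqrt S}+\frac{e^2}{S},
\end{equation}
and \eqref{small} gives $\|F-\xi^2\|_1\le C\kappa^{1/4}$. Almost everywhere,
\[
S\nabla F=2\bigl(u\nabla u-\xi^2wW\nabla\phi\bigr)+\eta^2\bigl(\nabla|\nabla u|^2-2\xi^2WW'\nabla\phi\bigr)-(F-\xi^2)S'\nabla\phi .
\]
The first bracket has norm at most $C(|\xi|e+e^2)$, and $\bigl|\nabla|\nabla u|^2\bigr|\le C(|\xi|+e)|\Hess u|$. With \eqref{Fxi} we get
\[
|\nabla F|\le C\frac{|\xi|}{S}\bigl(e+\eta^2|\Hess u|+\eta^2|\xi|\bigr)+Ce|\Hess u|+C\eta^{-3}e^2 .
\]
By Cauchy--Schwarz, \eqref{apriori}, \eqref{small} and \eqref{xiS},
\[
\|\nabla F\|_1\le C\bigl(\eta^{-3/2}(\kappa^{1/2}+\eta^2)+\kappa^{1/2}+\eta^{-3}\kappa\bigr)\le C\kappa^{1/8}.
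\]
The Poincar\'e inequality \eqref{poincare}, applied to $F$, proves \eqref{amplitude}.

\textbf{Step 3.} \emph{The distribution of $\phi$.} We use Stein's method; compare \cite{FGS}. Let $\Psi\in C^1[-\frac12,\frac12]$ be even with $\int\Psi\bar h=0$, and set
\[
g(t)=\frac{1}{\bar hwW}\int_0^t\Psi\bar h\,ds .
\]
The integral is $C^2$ and vanishes at $0$ and $\pm\frac12$. These are the only zeros of the smooth denominator, and they are simple. So $g\in C^1[-\frac12,\frac12]$, and \eqref{model} gives
\[
gW^2+g'wW-\Lambda gw^2=\Psi .
\]
Testing the eigenvalue equation with $ug(\phi)$ yields
\[
\int\bigl(g|\nabla u|^2+g'u\langle\nabla u,\nabla\phi\rangle-\lambda_1gu^2\bigr)d\mu=0 .
\]
Replace $u,\nabla u,\lambda_1$ by $\xi w,\xi W\nabla\phi,\Lambda$. By \eqref{small}, this gives
\begin{equation}\label{stein}
\Bigl|\int\xi^2\Psi\,d\mu\Bigr|\le C_\Psi\,\kappa^{1/2}.
\end{equation}
First take $\Psi=w^2-1$. Since $\|u-\xi w\|_2\le C\kappa^{1/2}$, we find $\int\xi^2d\mu=1+O(\kappa^{1/2})$. So \eqref{amplitude} gives $\|\xi^2-1\|_1\le C\kappa^{1/8}$. Next take $\Psi=G^{p'}-A^{p'}$. Then \eqref{stein} and the last bound give $\int G^{p'}d\mu\le A^{p'}+C\kappa^{1/8}$.

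By \eqref{Gbound}, $|(G\xi^2)^{p'}-G^{p'}|\le C|\xi^2-1|$. Hence $\|G\xi^2\|_{p'}\le A+C\kappa^{1/8}$. H\"older's inequality in \eqref{master} finally gives
\[
\lambda_1\ge\Lambda-A\kappa-C\kappa^{9/8}-C\kappa^p.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm2}(b) and \ref{thm3}}\label{sec:sharp}

As in the pointwise case \cite{Kr,AC}, the examples are thin rotationally symmetric spheres.

\begin{lemma}\label{lem:spheres}
Let $f\in C^2[-\frac12,\frac12]$ be positive, even, and smooth in the interior. Let $h$ be the probability density proportional to $f^{n-1}$. For small $\eps>0$ there are smooth metrics $dt^2+\psi_\eps(t)^2g_{S^{n-1}}$ of diameter $1$ on $S^n$, with $\psi_\eps$ even, such that:
\begin{enumerate}
\item[(i)] the density of $t$ under $\mu$ is at most $2h$, and tends to $h$ on $(-\frac12,\frac12)$ as $\eps\to0$;
\item[(ii)] $\rho_0\le(n-1)(f''/f)_+$ everywhere;
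\item[(iii)] $\rho_K=(n-1)(f''/f+K)_+$ where $|t|\le\frac12-2\eps\max f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth concave nondecreasing function $\Theta$ on $[0,\infty)$ with $\Theta(\tau)=\tau$ for $\tau\le\frac12$ and $\Theta(\tau)=1$ for $\tau\ge2$. The function $P(x,y)=x\Theta(y/x)$ is concave. With $\tau=y/x$, and using $\Theta\le\min\{\tau,1\}$, we have
\[
P_y=\Theta'\in[0,1],\qquad 0\le P_x=\Theta-\tau\Theta'\le\min\{\Theta,1-\Theta'\}.
\]
Put $\psi=P(\eps f,\frac12-|t|)$. Near the poles $\psi=\frac12-|t|$, and $\psi=\eps f$ on the region in (iii), so the metric is smooth. The poles are at distance $1$, and any two points are joined through one of the poles by a path of length at most $1$. Since $\psi\le\eps f$, (i) holds.

If $\eps|f'|\le1$, the properties of $P$ give $|\psi'|\le1$ and $\psi''/\psi\le(f''/f)_+$. The radial and tangential sectional curvatures are $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$, so (ii) follows. On the region in (iii) the second expression tends to $+\infty$ uniformly. The least Ricci eigenvalue there is therefore $-(n-1)f''/f$.
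\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $V=(G/A)^{p'-1}$, so that $\int V^p\bar h=1$ and $\int VG\bar h=A$. For small $s>0$ solve
\[
f_s''+Kf_s=\frac{sV}{n-1}f_s,\qquad f_s(0)=1,\quad f_s'(0)=0 .
\]
Then $f_s=\bar f+O(s)$ satisfies the hypotheses of Lemma \ref{lem:spheres}. Let $h_s$ be its density. Differentiating the Wronskian of $f_s$ and $\bar f$, we find
\[
\delta_s:=\frac{h_s'}{h_s}-\bar H=\frac{s}{f_s\bar f}\int_0^tVf_s\bar f=\frac{s}{\bar f^2}\int_0^tV\bar f^2+O(s^2).
\]
We have $W^2-\Lambda w^2=(wW)'+\bar HwW$ and $(G\bar f^{\,n-3})'=-wW\bar f^{\,n-3}$. Both $W$ and $G$ vanish at $\pm\frac12$, so two integrations by parts give
\[
\int(W^2-\Lambda w^2)h_s=-\int wW\delta_sh_s=-s\int VG\bar h+O(s^2)=-As+O(s^2).
\]
Also $\int w^2h_s=1+O(s)$. The odd function $w(t)$ has mean zero on the spheres of Lemma \ref{lem:spheres}, so it is an admissible test function. By that lemma and dominated convergence,
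\[
\limsup_{\eps\to0}\lambda_1\le\Lambda-As+Cs^2,\qquad\lim_{\eps\to0}\kappa(p,K)=s\Bigl(\int V^ph_s\Bigr)^{1/p}\le s+C_2s^2,
\]
where $C_2=C_2(n,p,K)>0$. Take $s=\kappa-2C_2\kappa^2$, and then take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $\rho_K\le\rho_0$, we may take $K=0$. In terms of the decreasing rearrangement $\rho^*$, we have $\|\rho\|_{L^{n/2,r}}^r=\int_0^1(y^{2/n}\rho^*(y))^r\,\frac{dy}y$. For $\delta,a\in(0,1)$ put
\[
x=\sqrt{t^2+a^2},\qquad f=x^{1+\delta},\qquad N=n+(n-1)\delta,
\]
and take a metric given by Lemma \ref{lem:spheres}. Below, $C$ depends only on $n$ and $r$. Since $f''/f=(1+\delta)(a^2+\delta t^2)x^{-4}$, parts (i) and (ii) give
\[
\rho\le C(\delta+a^2x^{-2})x^{-2},\qquad\mu(x<s)\le Cs^N\quad(s>0).
\]
Thus $x\ge\max\{a,(y/C)^{1/N}\}$ outside a set of measure at most $y$. It follows that
\[
\rho^*(y)\le C\bigl(\delta+\min\{1,a^2y^{-2/N}\}\bigr)y^{-2/N}.
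\]
As $N>n$, dominated convergence gives
\[
\limsup_{a\to0}\|\rho\|_{L^{n/2,r}}^r\le C\delta^r\int_0^1y^{r(\frac2n-\frac2N)-1}dy\le C\delta^{r-1}.
\]
The odd test function $\max\{-1,\min\{t/a,1\}\}$ shows that $\lambda_1\le Ca^{N-2}$ for small $a$, and $N>2$. Let $\delta\to0$, choosing $a$ small enough for each $\delta$.
\end{proof}

\appendix
\section{A Sobolev inequality under the endpoint curvature bound}\label{app}

When $\kappa(p,K)$ is small for some $p>\frac n2$, inequalities of the following type are known \cite{Ga,RST}. We need them when only $\kappa_*$ is small. Recall that $\diam(M)\le1$.

\begin{proposition}\label{prop:sob}
There is $\eps_2=\eps_2(n,K)>0$ such that, if $\kappa_*\le\eps_2$, every Lipschitz function $F$ on $M$ satisfies
\begin{align}
\|F\|_{n'}&\le C\bigl(\|\nabla F\|_1+\|F\|_1\bigr),\label{sobolev}\\
\Bigl\|F-\int F\,d\mu\Bigr\|_1&\le C\|\nabla F\|_1.\label{poincare}
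\end{align}
\end{proposition}

\begin{proof}
In any needle decomposition, \eqref{avg} shows that the union $Z$ of the bad needles satisfies $\mu(Z)\le\eps_2/\eps_1$. We require this to be at most $\frac12$.

Let $m=\|F\|_{n'}$, and apply Proposition \ref{prop:loc} to $|F|^{n'}-m^{n'}$. On almost every good needle, (ii) and \eqref{sob1} give
\[
m=\|F\|_{L^{n'}(\mu_I)}\le C\int(|\nabla F|+|F|)\,d\mu_I .
\]
Outside $\mathcal T$ we have $m=|F|$ a.e. Integrating over $M\setminus Z$ proves \eqref{sobolev}.

Now let $F$ have mean zero, and apply Proposition \ref{prop:loc} to $F$. On almost every good needle, (ii) and \eqref{sob1} give $\int|F|\,d\mu_I\le C\int|\nabla F|\,d\mu_I$. Hence
\[
\|F\|_1\le C\|\nabla F\|_1+\mu(Z)^{1/n}\|F\|_{n'} .
\]
Inserting \eqref{sobolev} and decreasing $\eps_2$, we obtain \eqref{poincare}.
\end{proof}

\begin{corollary}\label{cor:sup}
Suppose that $\kappa_*\le\eps_2$ and $\lambda:=\lambda_{1,q}(M)\le\lambda_{1,q}(n,K,1)$. Then a first eigenfunction $u$ of the $q$-Laplacian satisfies $\|u\|_\infty\le C\|u\|_q$.
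\end{corollary}

\begin{proof}
This is Moser's iteration. For $s\ge q$, testing the equation with $|u|^{s-q}u$ gives $\int|u|^{s-q}|\nabla u|^qd\mu\le\lambda\|u\|_s^s$. By H\"older's inequality, $\|\nabla|u|^s\|_1\le s\lambda^{1/q}\|u\|_s^s$. Then \eqref{sobolev} gives $\|u\|_{sn'}\le(Cs)^{1/s}\|u\|_s$. Iterate with $s=q(n')^j$, $j\ge0$.
\end{proof}

\begin{corollary}\label{cor:hess}
Let $p>\frac n2$ and let $\partial M$ be smooth or empty. Suppose that $\lambda_1(M)\le\lambda_1(n,K,1)$ and that $\kappa=\kappa(p,K)$ is small in terms of $n,p,K$. Then a first eigenfunction with $\|u\|_2=1$ satisfies $\|\Hess u\|_2\le C$.
\end{corollary}

\begin{proof}
Let $s=2p'/n'>1$. Since $p>\frac n2$, we have $2(s-1)\le2p'$. Applying \eqref{sobolev} to $|F|^s$ and using H\"older's inequality, we get $\|F\|_{2p'}\le C(\|\nabla F\|_2+\|F\|_2)$. We use this with $F=|\nabla u|$.

In the integrated Bochner formula the boundary term has a favorable sign, by convexity and the Neumann condition. Hence
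\[
\|\Hess u\|_2^2\le\lambda_1(M)^2-\int\Ric(\nabla u,\nabla u)\,d\mu\le C+\kappa\|\nabla u\|_{2p'}^2\le C+C\kappa\|\Hess u\|_2^2 .
\]
For small $\kappa$ the last term is absorbed on the left.
\end{proof}

\end{document}
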